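\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Def}{Definition}[section]
\newtheorem{theorem}[Def]{Theorem}
\newtheorem{lemma}[Def]{Lemma}
\newtheorem{proposition}[Def]{Proposition}
\newtheorem{claim}{}[Def]
\renewcommand{\theclaim}{(\theDef.\arabic{claim})}
\newtheorem*{theorem*}{Main Theorem}
\newtheorem*{notation*}{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Dih}{Dih}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GF}{GF}
\newcommand{\OO}{\mathrm O}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\qedc}{\hfill$\blacksquare$\medskip}

\begin{document}

\title[The wreath product case: a short proof]{The wreath product case of the Local Structure Theorem: a short proof}
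\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parker and Stroth determined the finite groups with a large $p$-subgroup $Q$ in which some subgroup $L$ is in the unambiguous wreath product case of the Local Structure Theorem and has $V_L\not\le Q$. We give a short proof of their theorem. The three configurations which they examine separately are treated together, inside the centralizer of one $p$-central element.
\end{abstract}

\maketitle

\section{Introduction}

All groups in this article are finite, and $p$ denotes a prime. A $p$-subgroup $Q$ of a group $G$ is called \emph{large} when
\begin{itemize}
\item[(i)] $C_G(Q)\le Q$; and
\item[(ii)] $N_G(U)\le N_G(Q)$ whenever $1\ne U\le C_G(Q)$.
\end{itemize}
The programme of Meierfrankenfeld, Stellmacher and Stroth \cite{ov} seeks to determine the groups with such a subgroup, and a central step in it is the Local Structure Theorem \cite[Theorem A]{stru}. Henke and Salati \cite{HS} have recently begun to carry the programme over to fusion systems. We are concerned with the wreath product case of the Local Structure Theorem, which Parker and Stroth studied in \cite{PS}. Some definitions are needed to state their result.

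Let $S\in\Syl_p(G)$ contain the large subgroup $Q=O_p(N_G(Q))$. Write $\mathcal L_G(S)$ for the set of subgroups $L\ge S$ with $O_p(L)\neq1$ and $C_G(O_p(L))\le O_p(L)$. For such an $L$, let $Y_L$ be the largest elementary abelian normal $p$-subgroup of $L$ with $O_p(L/C_L(Y_L))=1$, and put
$$L^\circ=\langle Q^L\rangle,\qquad \ov L=L/C_L(Y_L),\qquad V_L=[Y_L,L^\circ].$$
A member $L$ of $\mathcal L_G(S)$ with $L\not\le N_G(Q)$ is in the \emph{wreath product case} if the following hold for some power $q$ of $p$.
\begin{itemize}
\item $\ov L$ is faithful on $V_L$. There is a unique non-empty $\ov L$-invariant set $\mathcal K$ of subgroups of $\ov L$ such that $\langle\mathcal K\rangle$ is the direct product of the members of $\mathcal K$, $V_L=\bigoplus_{K\in\mathcal K}[V_L,K]$, and each $K\in\mathcal K$ is isomorphic to $\SL_2(q)$ with $[V_L,K]$ as its natural module.
\item $Q$ is transitive on $\mathcal K$, and $\ov{L^\circ}=O^p(\langle\mathcal K\rangle)\ov Q$.
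\item Either $Y_L=V_L$, or else $p=2$, $|Y_L:V_L|=2$, $V_L\not\le Q$ and $\ov{L^\circ}$ is isomorphic to $\SL_2(4)$ or $\Gamma\mathrm{SL}_2(4)$.
\end{itemize}
Two configurations also belong to other cases of the Local Structure Theorem. In the first, $\ov{L^\circ}\cong\SL_2(q)$ and $Y_L=V_L$. In the second, $q=|\mathcal K|=2$ and $\ov Q$ is a fours group. When neither occurs, $L$ is in the \emph{unambiguous} wreath product case.

\begin{theorem*}[Parker and Stroth \cite{PS}]
Let $G$ be a finite group, $S\in\Syl_p(G)$, and $Q\le S$ a large $p$-subgroup with $Q=O_p(N_G(Q))$. Assume that some $L\in\mathcal L_G(S)$ is in the unambiguous wreath product case and satisfies $V_L\not\le Q$. Then $G$ is isomorphic to one of $\Mat(22)$, $\Aut(\Mat(22))$, $\Sym(8)$, $\Sym(9)$ and $\Alt(10)$.
\end{theorem*}

The proof in \cite{PS}, the only earlier one known to us, first reduces to $\ov{L^\circ}\cong\OO_4^+(2)$, $\Gamma\mathrm{SL}_2(4)$ or $\SL_2(4)$. It then bounds $O_p(L)$ and identifies $G$ separately in each case. It uses a computation of $p$-ranks, McLaughlin's classification of groups generated by transvections \cite{McL}, a lemma of Prince \cite{Pr}, and recognition theorems of Gorenstein and Harada \cite{GH}, Janko \cite{J} and Mason \cite{Mas}.

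Our proof has three steps, each carried out once. In Section~\ref{sec:red} we replace $Q$ by $O_p(C_G(z))$ for a $p$-central element $z$, and this absorbs the case $\ov{L^\circ}\cong\SL_2(4)$ into the others. We then regard $\langle\mathcal K\rangle$ as $\SL_2$ over the ring $\GF(q)^{|\mathcal K|}$. Wreathing elements and field automorphisms both become ring automorphisms, and one calculation gives $|V_L|=16$. In Section~\ref{sec:T} a single commutator relation leads to $C_S(V_L)=Y_L$. In Section~\ref{sec:id} we read off the centralizer of $z$ from an extraspecial group of order $32$. As in \cite{PS}, the final recognition of a simple group is quoted. We need only Held's characterization by the centralizer of an involution \cite{He}, which builds on \cite{J}. No result of \cite{PS} is assumed, and no hypothesis on the composition factors of local subgroups is made.

Several ideas come from \cite{PS}. These are the subgroup $W$ and the argument for \ref{clm:notbase} (see \cite[Lemma 3.2]{PS}), the comparison of the actions of two conjugate subgroups on each other \cite[Proposition 3.3]{PS}, and the transvections in $Y_L$ \cite[Proposition 6.2]{PS}. From \cite[Section 5]{PS} we take the element of order $3$ in Lemma~\ref{lem:small}(ii), the use of quadratic action on chief factors, and the use of transfer.

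\begin{notation*}
From now on the hypotheses of the Main Theorem hold. We write
$$Y=Y_L,\quad V=V_L,\quad T=C_S(V)=C_S(Y),\quad \ov B=\langle\mathcal K\rangle.$$
The preimage in $S$ of $\ov S\cap\ov B$ is $S_0$, and $Z_0=C_V(S_0)$. We fix $1\ne z\in V\cap Z(S)$ and put
$$Z=\langle z\rangle,\qquad C=C_G(z),\qquad P=O_p(C).$$
\end{notation*}

As $Q$ is large, $S\le C\le N_G(Q)$. Hence $Q\le P\le S$ and $C_G(P)\le Q$. In particular $O_{p'}(C)=1$.

\section{Preliminaries}

Besides elementary facts such as coprime action, we use the following three theorems.

\begin{theorem}[Baer--Suzuki {\cite[Theorem 3.8.2]{Go}}]\label{thm:BS}
Let $x$ be an element of a group $X$. If $\langle x,x^g\rangle$ is a $p$-group for all $g\in X$, then $x\in O_p(X)$. In particular, an involution outside $O_2(X)$ inverts a non-trivial element of odd order.
\end{theorem}

\begin{theorem}[Thompson transfer, see {\cite[Proposition 15.15]{GLS2}}]\label{thm:transfer}
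Let $X$ be a group with no subgroup of index $2$, $R\in\Syl_2(X)$, $R_1$ a maximal subgroup of $R$, and $y\in R\setminus R_1$ an involution. Then $y$ has a conjugate $y'\in R_1$ with $C_R(y')\in\Syl_2(C_X(y'))$.
\end{theorem}

\begin{theorem}[Held {\cite[Theorem A]{He}}]\label{thm:Held}
Let $t$ be an involution in a simple group $X$. Suppose that $C_X(t)$ is a split extension of an elementary abelian normal $2$-subgroup of order at most $16$ by $\Sym(4)$, and that a Sylow $2$-subgroup of $C_X(t)$ has cyclic centre. Then $X\cong\Alt(8)$, $\Alt(9)$, $\Alt(10)$ or $\Mat(22)$.
\end{theorem}

The next two lemmas are standard. For the second, compare \cite[Lemma 1.24]{stru}.

\begin{lemma}\label{lem:chain}
Let $R=R_0\ge R_1\ge\dots\ge R_n=1$ be normal $p$-subgroups of a group $X$, with $C_X(R)\le R$. If $x\in X$ stabilizes this series, that is, $[R_i,x]\le R_{i+1}$ for $0\le i<n$, then $x\in O_p(X)$.
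\end{lemma}

\begin{proof}
The elements stabilizing the series form a normal subgroup of $X$. Its $p'$-elements centralize $R$, and so are trivial.
\end{proof}

\begin{lemma}\label{lem:Y}
The following hold.
\begin{enumerate}
\item[(i)] $Y=\Omega_1(Z(T))$.
\item[(ii)] $C_Y(L^\circ)=1$.
\item[(iii)] Every element of $Y$ fixed by a Sylow $p$-subgroup of $\ov{L^\circ}$ lies in $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $D=\Omega_1(Z(T))\ge Y$ and $U=\langle D^L\rangle$. Since $O_p(L)\le T$, we have $D\le Z(O_p(L))$, so $U$ is elementary abelian. Let $R/C_L(U)=O_p(L/C_L(U))$. As $O_p(\ov L)=1$, $R$ centralizes $Y$, and so $R\le TC_L(U)$. Thus $R$ centralizes $D$ and, being normal in $L$, also $U$. The maximality of $Y$ gives $U\le Y$, proving (i).

The group $C_Y(L^\circ)$ centralizes $Q$ and is normalized by $L\not\le N_G(Q)$, so (ii) holds. If $y\in Y$ has an $L^\circ$-orbit of length $n$ prime to $p$, then the product of this orbit lies in $y^nV$ and is trivial by (ii). This gives (iii).
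\end{proof}

We now introduce coordinates. Let $\Lambda$ be the ring $\GF(q)^{|\mathcal K|}$, and identify $V$ with $\Lambda^2$ so that $\ov B=\SL_2(\Lambda)$. The $\ov B$-modules $[V,K]$ are irreducible and pairwise non-isomorphic, each with endomorphism ring $\GF(q)$. So $\Lambda=\End_{\ov B}(V)$, and therefore $\ov L\le\GL_2(\Lambda)\rtimes\Aut(\Lambda)$, where ring automorphisms act coordinatewise. The maps
$$u_\lambda\colon(\mu,\nu)\mapsto(\mu,\nu+\mu\lambda)\qquad(\lambda\in\Lambda)$$
form an $\Aut(\Lambda)$-invariant Sylow $p$-subgroup of $\GL_2(\Lambda)$. By Sylow's theorem we may choose the coordinates so that
$$\ov{S_0}=\{u_\lambda\mid\lambda\in\Lambda\}\quad\text{and}\quad \ov S=\ov{S_0}\rtimes\Gamma\ \text{ with }\Gamma\le\Aut(\Lambda).$$
Then $Z_0=0\oplus\Lambda$. We identify each of $V/Z_0$, $\ov{S_0}$ and $Z_0$ with the additive group of $\Lambda$. The group $S$ acts on all three through $\Gamma$, with kernel $S_0$, and
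$$\text{the commutator map $V/Z_0\times\ov{S_0}\to Z_0$ is multiplication in $\Lambda$.}$$

\begin{lemma}\label{lem:unit}
\begin{enumerate}
\item[(i)] Every non-zero $Q$-invariant additive subgroup of $\Lambda$ contains a unit.
\item[(ii)] Suppose that $Q\le R\trianglelefteq S$ and $R\not\le S_0$. Then $[\Lambda,R]\subseteq\ov R\cap\ov{S_0}$, $Z_0\le[V,R]$, $[V,R]/Z_0=[\Lambda,R]$ and $C_S([V,R])=T$.
\end{enumerate}
\end{lemma}

\begin{proof}
A subgroup as in (i) contains a non-zero element fixed by $Q$. As $Q$ permutes the factors of $\Lambda$ transitively, this element is a unit.

In (ii), $[\Lambda,R]=[\ov{S_0},\ov R]\le\ov R\cap\ov{S_0}$, and this group contains a unit $\lambda$ by (i). Hence $[V,R]\ge[V,u_\lambda]=Z_0$ and $[V,R]/Z_0=[\Lambda,R]$. An element of $\ov S$ which centralizes $[V,R]$ centralizes $Z_0$, and so has the form $u_\mu$. Then $\lambda\mu=0$, and thus $\mu=0$.
\end{proof}

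\begin{lemma}\label{lem:perm}
Suppose that $Q\le R\le S$ and that $x\in R\setminus S_0$ centralizes $[\Lambda,R]$. Then $p=2$, $|R:R\cap S_0|=2$, and $[\Lambda,R]=C_\Lambda(x)$ has order $|\Lambda|^{1/2}$.
\end{lemma}

\begin{proof}
Take the same normal basis in each factor $\GF(q)$. Their union $\Omega$ is a $\GF(p)$-basis of $\Lambda$ which is permuted by $\Aut(\Lambda)$. Choose $\omega\in\Omega$ with $\omega^x\ne\omega$, and let $\omega'$ be any other point of the orbit $\omega^R$. Then $\omega-\omega'\in[\Lambda,R]$, so $\omega^x-(\omega')^x=\omega-\omega'$. Comparing coefficients of $\omega$ gives $(\omega')^x=\omega$ and $p=2$. Thus $|\omega^R|=2$.

The automorphism $\lambda\mapsto\lambda^p$ commutes with $R$, and it permutes the $R$-orbits on $\Omega$ transitively because $R$ is transitive on the factors of $\Lambda$. Hence all these orbits have length $2$ and the same kernel. So $R$ induces a group of order $2$ on $\Lambda$, and both $[\Lambda,R]$ and $C_\Lambda(x)$ have the orbit sums as a basis.
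\end{proof}

\section{The reduction}\label{sec:red}

We first show that $P$ can take the place of $Q$, and that it always acts non-trivially on $\Lambda$.

\begin{proposition}\label{prop:P}
We have $V\not\le P$ and $P\not\le S_0$.
\end{proposition}

\begin{proof}
Suppose first that $Q\not\le S_0$, so that $P\not\le S_0$. As $Z(Q)$ centralizes $[V,Q]\le Q$, Lemma~\ref{lem:unit}(ii) shows that $V\le C_1=C_G(Z(Q))$. Now $C_1\le C$ and $C_1\trianglelefteq N_G(Q)$. Hence $V\cap P\le O_p(C_1)\le Q$, and so $V\not\le P$.

Suppose from now on that $Q\le S_0$. Then $|\mathcal K|=1$ and $\ov{L^\circ}=\ov B\cong\SL_2(q)$. As $L$ is unambiguous, $q=4$ and $|Y:V|=2$. We have $Z_0\le C_G(Q)\le Q$, and so $N_L(Z_0)\le N_G(Q)$. Let $\beta\in N_L(Z_0)$ induce a diagonal element of order $3$ in $\ov B$. It is irreducible on each of $V/Z_0$, $\ov{S_0}$ and $Z_0$. Therefore $\ov Q=\ov{S_0}$ and $[Y,Q]=V\cap Q=Z_0$.

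For $y\in Y$, the map $\ov Q\to Z_0$, $x\mapsto[y,x]$, is additive. It therefore has the form $\lambda\mapsto a\lambda+b\lambda^2$ with $a,b\in\GF(4)$. The elements of $V$ give all the maps with $b=0$. If $y\notin V$, then no element of $yV$ centralizes $Q$ by Lemma~\ref{lem:Y}(iii). So $b\ne0$, and after multiplying $y$ by an element of $V$ we have $a=b$. The map now has image of order $2$. Conjugating by the powers of $\beta$, we obtain for each $w\in Z_0^\#$ an element $t_w\in Y\setminus V$ with
$$[Q,t_w]=\langle w\rangle\quad\text{and}\quad|Q:C_Q(t_w)|=2.$$
Put $P_w=O_2(C_G(w))$. Since $Q\trianglelefteq C_G(w)$, Lemma~\ref{lem:chain} applied to $Q\ge\langle w\rangle\ge1$ gives $t_w\in P_w$.

Assume that $V\le P=P_z$. Conjugating by $\beta$, we get $Y=V\langle t_w\rangle\le P_w$ for all $w\in Z_0^\#$. If $g\in N_G(Q)$, then $t_z^g$ centralizes a subgroup of index $2$ in $Q$, and hence some $w\in Z_0^\#$. So $\langle t_z,t_z^g\rangle$ lies in the $2$-group $P_w\langle t_z^g\rangle$. Theorem~\ref{thm:BS} yields $t_z\in O_2(N_G(Q))=Q$. Then $t_zt_z^\beta\in V\cap Q=Z_0$ centralizes $Q$, although $[Q,t_z]\ne[Q,t_z^\beta]$. Hence $V\not\le P$.

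Assume finally that $P\le S_0$. Then $[P,V]=Z_0\le Z(P)$. As $t_z\in P$, we have $Z(P)\le C_Q(t_z)$, and so $\ov{Z(P)}\le\langle u_\lambda\rangle$ for some $\lambda\ne0$. Choose $v\in V$ with $[v,u_\lambda]=z$. Then $v$ stabilizes $P\ge Z(P)\ge Z\ge1$, so $v\in P$ by Lemma~\ref{lem:chain}. It follows that $u_\lambda\notin\ov{Z(P)}$, that is, $Z(P)\le T$. But now $V$ stabilizes $P\ge Z(P)\ge1$, contrary to $V\not\le P$.
\end{proof}

For the rest of the article put
$$A=[V,P]\quad\text{and}\quad W=\langle A^C\rangle.$$
By Lemma~\ref{lem:unit}(ii), $Z_0\le A$ and $C_S(A)=T$. The $C$-conjugates of $A$ are elementary abelian normal subgroups of $P$ containing $Z$. In particular, $[A,A^h]\le A\cap A^h$ for all $h\in C$.

\begin{proposition}\label{prop:16}
We have $p=2$ and $|\Lambda|=4$.
\end{proposition}

\begin{proof}
We start by choosing a conjugate of $A$.

\begin{claim}\label{clm:notbase}
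There exists $g\in C$ with $A^g\not\le S_0$.
\end{claim}

Otherwise $W\le S_0$, so that $[W,V]\le Z_0\le Z(W)$. Also $Z(W)\le C_S(A)=T$. Thus $V$ stabilizes $P\ge W\ge Z(W)\ge1$, and Lemma~\ref{lem:chain} contradicts Proposition~\ref{prop:P}. \qedc

We fix this $g$ for the rest of the article. Put $X=\ov{A^g}$, and consider the subsets $X_0=X\cap\ov{S_0}$, $I=[\Lambda,P]$ and $F=C_\Lambda(X)$ of $\Lambda$. Note that $F$ is a subring and that $A/Z_0=I$.

\begin{claim}\label{clm:half}
We have $p=2$, $|P:P\cap S_0|=2$, and $I=F$ has order $r$, where $|\Lambda|=r^2$.
\end{claim}

Since $X$ is abelian, $X_0\subseteq F$. Since $X\trianglelefteq\ov P$ and $I\subseteq\ov P\cap\ov{S_0}$, we have $[I,X]\subseteq X_0$. Since $X$ centralizes $[A,A^g]$, we have $IX_0\subseteq F$. If $X_0=0$, the second relation gives $I\subseteq F$. If $X_0\ne0$, then $X_0$ contains a unit $\lambda\in F$ by Lemma~\ref{lem:unit}(i), and $I\subseteq F\lambda^{-1}=F$. In both cases Lemma~\ref{lem:perm} applies to $P$ and an element of $A^g\setminus S_0$. \qedc

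Thus $|A|=r^3$ and $X$ centralizes $A/Z_0$. Hence $[A,A^g]\le C_{Z_0}(X)$, a group of order $r$. Let $\wt X=\ov{A^{g^{-1}}}$. Then $[A,\wt X]=[A,A^g]^{g^{-1}}$ is non-trivial of order at most $r$. Multiplication by a unit of $I$ embeds $\wt X\cap\ov{S_0}$ in $[A,\wt X]$, and so $|\wt X|\le2r$ by \ref{clm:half}. From $C_S(A)=T$ we also obtain
$$|\wt X|=|A:C_A(X)|\quad\text{and}\quad|X|=|A:C_A(\wt X)|.$$

If $X_0\ne0$, then $X_0$ contains a unit, and so $C_A(X)=C_{Z_0}(X)$ has index $r^2$ in $A$. Hence $r^2\le2r$, and $r=2$.

If $X_0=0$, then $|X|=2$. Either $\wt X\not\le\ov{S_0}$, in which case $|Z_0:C_{Z_0}(\wt X)|=r$, or $\wt X$ is a subgroup of $\ov{S_0}$ containing a unit, in which case $C_A(\wt X)=Z_0$. Either way $r\le|A:C_A(\wt X)|=2$.
\end{proof}

So $\Lambda$ is $\GF(2)\times\GF(2)$ or $\GF(4)$, and $\Gamma=\Aut(\Lambda)$ has order $2$. Accordingly $\ov B\,\ov S$ is $\OO_4^+(2)\cong\Sym(3)\wr2$ or $\Gamma\mathrm{SL}_2(4)\cong\Sym(5)$, and it is irreducible on $V$. If $q=2$, then $Y=V$ by the definition of the wreath product case. If $q=4$, then $\ov B$ is transitive on $V^\#$, and its elements of order $3$ and $5$ are fixed-point free on $V$.

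Further, $|V|=16$, $A=V\cap P$ has order $8$, and $\ov S\cong\Dih(8)$ has centre $\langle u_1\rangle$. The two fours groups of $\ov S$ are $\ov{S_0}$ and
$$\Delta=\langle u_1\rangle\times\Gamma.$$
From the coordinates we read off
\begin{equation}\label{eq:action}
[V,\Delta]=A,\qquad[A,\Delta]=C_V(\Delta)=Z,\qquad[A,\ov{S_0}]=Z_0.
\end{equation}
Put $M=L^\circ S$, so that $\ov M=\ov B\,\ov S$.

\begin{lemma}\label{lem:small}
The following hold.
\begin{enumerate}
\item[(i)] $\ov W=\Delta$ and $W'=Z$.
\item[(ii)] Either $\ov P=\ov S$, $\ov{A^g}=\Delta$ and $A^g\cap T=Z$; or $\ov P=\Delta$, $q=4$ and $Y=V$.
\item[(iii)] $C_M(V)=T$. In particular, $T\trianglelefteq M$ and $M/T\cong\ov M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $\ov{A^g}$ is elementary abelian and not in $\ov{S_0}$, so it lies in $\Delta$, and its normal closure in $\ov S$ is $\Delta$. Hence $\Delta\le\ov W\le\ov P$. Suppose that $\ov{A^h}\not\le\Delta$ for some $h\in C$. Then $\ov P=\ov S$, and $\ov{A^h}\trianglelefteq\ov P$ forces $\ov{A^h}=\ov{S_0}$. So $|A^h\cap T|=2$, whereas $Z_0=[A,A^h]\le A^h\cap T$. This contradiction shows that $\ov W=\Delta$. Now $[A,W]=Z$ by \eqref{eq:action}, and (i) follows.

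If $\ov P=\ov S$, then $\ov{A^g}\trianglelefteq\ov S$, and the first alternative of (ii) holds. If $q=2$, then $Q\not\le S_0$, and so $A=[V,Q]\le Q$ by Lemma~\ref{lem:unit}(ii). Hence $W\le Q$ and $\Delta\le\ov Q$. As $L$ is unambiguous, $\ov Q=\ov S$ in this case.

It remains to consider $\ov P=\Delta$, where now $q=4$. We may take $\Delta=\langle(1,2),(3,4)\rangle$ in $\ov M=\Sym(5)$. Then $\Delta$ normalizes $\langle\rho\rangle$, where $\rho=(3,4,5)$. If $Y\ne V$, then $C_Y(\rho)$ has order $2$ and is centralized by $\Delta\ge\ov Q$. As $Q$ is large, $\ov Q$ is then a non-trivial normal $2$-subgroup of $\langle\rho,\ov S\rangle=\Sym(5)$, which is absurd. So (ii) holds.

Since $C_L(V)\le C$ normalizes $Q$, we have $[C_L(V),Q]\le O_2(C_L(V))\le O_2(L)$. Hence $[C_L(V),L^\circ]\le O_2(L)\le T$. Therefore $T\trianglelefteq M$, and $L^\circ T/T$ is a central extension of $\ov{L^\circ}$ by a group of odd order. This group lies in the derived subgroup, because $L^\circ$ is generated by $2$-elements. But $\ov{L^\circ}$ is $\Alt(5)$, $\Sym(5)$ or $\OO_4^+(2)$, and the Schur multipliers of these groups are $2$-groups. So $C_{L^\circ T}(V)=T$. As $C_M(V)/T$ has odd order and $M/L^\circ T$ is a $2$-group, (iii) follows.
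\end{proof}

\section{$C_S(V_L)=Y_L$}\label{sec:T}

\begin{proposition}\label{prop:T}
We have $T=Y$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:small}(iii), the $M$-chief factors of $T$ are irreducible $\GF(2)\ov M$-modules. We determine those above $V$.

\begin{claim}\label{clm:factors}
Let $F$ be an $M$-chief factor of $T/V$. If $\ov P=\ov S$, then $F$ is central. If $\ov P=\Delta$, then $F$ is a quotient of the permutation module of $\ov M\cong\Sym(5)$ on five points. In both cases $F\not\cong V$.
\end{claim}

Suppose that $\ov P=\ov S$. By Lemma~\ref{lem:small}(ii),
$$[T,P,A^g]\le[T\cap P,A^g]\le T\cap A^g=Z,$$
and so $[F,\ov S,\Delta]=0$. Let $x\in\ov S$ have order $4$. Then $x^2\in\Delta$, and $(x-1)^3=(x-1)(x^2-1)$ annihilates $F$. Now $\langle x\rangle$ is a complement in a Frobenius subgroup of $\ov M$ whose kernel $K$ is abelian of order $9$ or $5$. If $K$ acted non-trivially on $F$, then after extending scalars $x$ would permute four weight spaces of $K$ cyclically, and its minimal polynomial would have degree $4$. Hence $\langle K^{\ov M}\rangle=O^2(\ov M)$ centralizes $F$, and $F$ is central.

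Suppose that $\ov P=\Delta$. Then $[A,P]=Z$ by \eqref{eq:action}, and so $[W,P]=Z$. Thus $[T,P,W]\le Z$ and $[F,\Delta,\Delta]=0$. As $[V,\Delta,\Delta]\ne1$, we have $F\not\cong V$. The only other irreducible $\GF(2)\Sym(5)$-modules are the two summands of the permutation module. \qedc

Assume that $T>Y$, and let $U/Y$ be a minimal normal subgroup of $M/Y$ contained in $T/Y$. Then $[U,T]\le Y\le Z(T)$.

\begin{claim}\label{clm:central}
$U\le Z(T)$.
\end{claim}

Otherwise let $D/C_T(U)$ be a minimal normal subgroup of $M/C_T(U)$ contained in $T/C_T(U)$. Commutation gives a non-zero $M$-equivariant bilinear map
$$U/Y\times D/C_T(U)\to Y,$$
and \ref{clm:factors} applies to both factors. If $\ov P=\ov S$, the image lies in $C_Y(M)$, which is trivial by Lemma~\ref{lem:Y}(ii). So $\ov P=\Delta$ and $Y=V$. The two factors are spanned by elements $e_1,\dots,e_5$ and $f_1,\dots,f_5$ on which $\Sym(5)$ acts by permuting the subscripts. Each $[e_i,f_j]$ is fixed by a $3$-cycle fixing $i$ and $j$. As $3$-cycles are fixed-point free on $V$, the map is again zero, a contradiction. \qedc

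By \ref{clm:central} and Lemma~\ref{lem:Y}(i), squaring maps $U/Y$ isomorphically onto an irreducible submodule of $Y$. Since $|Y:V|\le2$ and $C_Y(M)=1$, the only such submodule is $V$. This contradicts \ref{clm:factors}.
\end{proof}

\section{The identification of $G$}\label{sec:id}

We now know that $|S|=2^7|Y:V|$.

\begin{lemma}\label{lem:index2}
If $Y\ne V$, then $G$ has a subgroup $G^*$ of index $2$ with $Y\cap G^*=V$.
\end{lemma}

\begin{proof}
Here $|S|=2^8$, $\ov M\cong\Sym(5)$ and $\ov P=\ov S$. Thus $S=PY$, and $|P|\le2^7$ as $V\not\le P$. We have $\Phi(P)\ge[A,P]=Z_0$ and $\ov{\Phi(P)}=Z(\ov S)$, so $|P/\Phi(P)|\le2^4$. Since $\ov W=\Delta$, the normal subgroup $W\Phi(P)$ of $C$ lies strictly between $\Phi(P)$ and $P$. An element of order $5$ in $C$ would therefore centralize $P/\Phi(P)$, and so $P$. Hence $5$ does not divide $|C|$.

Let $K\le\ov M$ be a subgroup of order $5$ normalized by an element of order $4$ in $\ov S$. Then $C_Y(K)=\langle y\rangle$ with $y\notin V$ and $|C_S(y)|\ge2^7$. As $5$ divides $|C_G(y)|$ and $M$ is transitive on $V^\#$, no conjugate of $y$ lies in $V$.

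By Lemma~\ref{lem:small}(ii), $A^gV$ has order $2^6$ and image $\Delta$. It is normal in $S=PY$ because $[Y,S]\le V$. Some involution of $A^g$ has image $u_1$, and it has an $N_M(S_0)$-conjugate $e$ with $\ov e\in\ov{S_0}\setminus\Delta$. So $S_1=A^gV\langle e\rangle$ has order $2^7$ and image $\ov S$. In particular $S_1\cap Y=V$.

Suppose that $G$ has no subgroup of index $2$. By Theorem~\ref{thm:transfer}, $y$ has a conjugate $y'\in S_1$ with $|C_S(y')|\ge2^7$. Then $|V:C_V(y')|\le2$. Every involution of $\ov S$ centralizes a subgroup of order exactly $4$ in $V$, so $y'\in S_1\cap Y=V$, a contradiction.

Thus $G$ has a subgroup $G^*$ of index $2$. It contains $O^2(M)\ge V$, and hence also $W$. As $S\le M=O^2(M)WY$, it does not contain $Y$.
\end{proof}

If $Y=V$, put $G^*=G$. In both cases let $S^*$, $S_0^*$, $M^*$ and $C^*$ denote the intersections of $S$, $S_0$, $M$ and $C$ with $G^*$. Then $|S^*|=2^7$, $M^*/V\cong\ov M$ and $C=YC^*$. Put $H=\langle V^C\rangle=\langle V^{C^*}\rangle$, and note that $W=\langle A^{C^*}\rangle\le H\le C^*$.

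\begin{proposition}\label{prop:C}
We have $C_{S^*}(W)=Z$ and $|C^*:H|=2$. The groups $H$ and $C^*$ are split extensions by $\Sym(4)$ of elementary abelian groups of order $8$ and $16$ respectively.
\end{proposition}

\begin{proof}
As $W\cap Y\le V\cap P=A$ and $\ov W=\Delta$, we have $|W|=2^5$. Also $C_{S^*}(W)\le C_{S^*}(A)=V$, so $C_{S^*}(W)=Z$ by \eqref{eq:action}. Since $W'=Z$ and $A\le W$, the group $W$ is extraspecial of $+$-type. The normal subgroup $C_{C^*}(W)$ of $C^*$ has the central Sylow $2$-subgroup $Z$, and $O_{2'}(C^*)=1$. Hence $C_{C^*}(W)=Z$, and $C^*/W$ embeds in $\Out(W)\cong\OO_4^+(2)$.

Recall that the six elementary abelian subgroups of order $8$ in $W$ form two families $\mathcal A$ and $\mathcal E$ of size three, say with $A\in\mathcal A$. Two members of one family meet in $Z$. The intersections of a member of one family with the members of the other are its three fours groups containing $Z$. The stabilizer of the families has index $2$ in $\Out(W)$ and equals $\Sym(\mathcal A)\times\Sym(\mathcal E)$.

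Now $S^*/W$ has order $4$ and normalizes $A$, so it is a Sylow $2$-subgroup of this stabilizer. It follows that
$$C^*/W=D_1\times D_2,$$
where $D_1\le\Sym(\mathcal A)$ and $D_2\le\Sym(\mathcal E)$ each have order $2$ or $6$. As $A$ is not normal in $C^*$, we have $D_1=\Sym(\mathcal A)$. As $V$ centralizes $A$, it normalizes every member of $\mathcal E$. So $VW/W$ is a subgroup of order $2$ in $D_1$, and $H/W=D_1$.

\begin{claim}\label{clm:D2}
$|D_2|=2$, and so $|C^*:H|=2$.
\end{claim}

Suppose that $D_2=\Sym(\mathcal E)$. Then $P\cap G^*=W$. If $q=2$, then $G^*=G$ and $\ov P=\ov S\ne\ov W$, so we must have $q=4$. The group $R=N_{C^*}(A)$ has order $2^7\cdot3$ and normalizes $VW$, hence also $C_{VW}(A)=V$. As $A=V\cap W$, it follows that $R=N_{C^*}(V)$. Since $M^*$ is transitive on $V^\#$,
$$|N_{G^*}(V)|=15|R|=3|M^*|.$$
The core of $M^*$ in $N_{G^*}(V)$ therefore has index at most $2$ in $M^*$, and so $O^2(M^*)\trianglelefteq N_{G^*}(V)$. Hence $R$ normalizes $C_{O^2(M^*)}(z)=S_0^*$ and $C_V(S_0^*)=Z_0$. But $D_2$ is transitive on the three fours groups between $Z$ and $A$, one of which is $Z_0$. This is a contradiction. \qedc

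Let $E_0\in\mathcal E$ satisfy $E_0\cap A=Z_0$. Then $E_0$ is normal in $HS^*=C^*$. We have $C_W(E_0)=E_0$, and $D_1$ is faithful on $E_0/Z$. So $H/E_0$ acts on $E_0$ as the full stabilizer of $z$ in $\GL_3(2)$, which is $\Sym(4)$. Therefore $E=C_{C^*}(E_0)$ has order $16$, $E\cap H=E_0$ and $C^*=EH$.

An element $v\in V\setminus A$ lies outside $O_2(H)=W$, so by Theorem~\ref{thm:BS} it inverts an element $\rho\in H$ of order $3$. Let $E_1\in\mathcal E\setminus\{E_0\}$. Then $[E_1,\rho]$ is a fours group which does not contain $z$ and is normalized by $\langle\rho,v\rangle\cong\Sym(3)$. The group $[E_1,\rho]\langle\rho,v\rangle$ has order $24$ and meets $W$ in $[E_1,\rho]$. So it is a complement to $E_0$ in $H$ and to $E$ in $C^*$. It remains to prove the following.

\begin{claim}
$E$ is elementary abelian.
\end{claim}

As $E_0$ is a central subgroup of index $2$ in $E$, it suffices to find an involution in $E\setminus E_0$. Let $e\in E_0\setminus Z_0$. Then $e\notin V$ and $\ov e\in\ov W\cap\ov{S_0}$, so $\ov e=u_1$. Moreover $E=C_{S^*}(E_0)=C_{S_0^*}(e)$. Thus we need an involution of $S_0^*$ which commutes with $e$ and whose image lies outside $\langle u_1\rangle$.

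If $q=4$, let $\beta\in N_{M^*}(S_0^*)$ have order $3$. It is fixed-point free on $S_0^*$, so $ee^\beta e^{\beta^2}=1$ by \cite[Lemma 10.1.1]{Go}. Hence $ee^\beta$ is an involution, and $e^\beta$ is as required.

If $q=2$, the normalizer in $M$ of a Sylow $3$-subgroup is a complement to $V$. So the preimage of $\ov B$ in $M$ is $\Sym(4)\times\Sym(4)$. Write $e=e_1e_2$ accordingly. Then $e_1$ is an involution of $S_0$ with image $u_{(1,0)}$, and it commutes with $e$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
We have $Z(S)\le T=Y$, and so $Z(S)=Z$ by Lemma~\ref{lem:Y}(iii) and \eqref{eq:action}. The subgroup $\SL_2(2)$ of $\SL_2(\Lambda)$ is transitive on the involutions of the fours group $C_V(\Gamma)=\GF(2)^2$, and $z$ is one of them. Since $C_{O_{2'}(G)}(z)\le O_{2'}(C)=1$, coprime action gives $O_{2'}(G)=1$.

Let $N$ be a minimal normal subgroup of $G$. It has even order, and so contains $z$. Hence it contains $V=\langle z^M\rangle$ and $H$. Therefore $N$ is the only minimal normal subgroup of $G$, and it is a direct product of isomorphic non-abelian simple groups. In particular $C_G(N)=1$ and $N\le G^*$. Now $W\le S\cap N\le S^*$, so $Z(S\cap N)=Z$ by Proposition~\ref{prop:C}. Thus $N$ is simple.

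The group $C_N(z)$ is $H$ or $C^*$, and its Sylow $2$-subgroup $S\cap N$ has centre of order $2$. By Proposition~\ref{prop:C} and Theorem~\ref{thm:Held}, $N\cong\Alt(8)$, $\Alt(9)$, $\Alt(10)$ or $\Mat(22)$. Each of these has outer automorphism group of order $2$, so $G\cong N$ or $\Aut(N)$. Finally, $|S|\ge2^7$ excludes $G\cong\Alt(8)$ and $G\cong\Alt(9)$, and $|Z(S)|=2$ excludes $G\cong\Sym(10)$. The five groups of the Main Theorem remain.
\end{proof}

\begin{thebibliography}{MSS2}

\bibitem[Go]{Go} D. Gorenstein, \emph{Finite groups}, Harper \& Row, New York, 1968.

\bibitem[GH]{GH} D. Gorenstein, K. Harada, On finite groups with Sylow $2$-subgroups of type $A_n$, $n=8,9,10,11$, Math. Z. 117 (1970), 207--238.

\bibitem[GLS2]{GLS2} D. Gorenstein, R. Lyons, R. Solomon, \emph{The classification of the finite simple groups, Number 2}, Amer. Math. Soc. Surveys and Monographs 40.2, 1996.

\bibitem[He]{He} D. Held, A characterization of some multiply transitive permutation groups, I, Illinois J. Math. 13 (1969), 224--240.

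\bibitem[HS]{HS} E. Henke, E. Salati, Large subgroups of fusion systems and localities, arXiv:2603.29607 (2026).

\bibitem[J]{J} Z. Janko, A characterization of the Mathieu simple groups, I, J. Algebra 9 (1968), 1--19.

\bibitem[Mas]{Mas} D. Mason, Finite simple groups with Sylow $2$-subgroup dihedral wreath $Z_2$, J. Algebra 26 (1973), 10--68.

\bibitem[McL]{McL} J. McLaughlin, Some subgroups of $\SL_n(F_2)$, Illinois J. Math. 13 (1969), 108--115.

\bibitem[MSS1]{ov} U. Meierfrankenfeld, B. Stellmacher, G. Stroth, Finite groups of local characteristic $p$: an overview, in \emph{Groups, combinatorics and geometry} (Durham, 2001), 155--191.

\bibitem[MSS2]{stru} U. Meierfrankenfeld, B. Stellmacher, G. Stroth, \emph{The local structure theorem for finite groups with a large $p$-subgroup}, Mem. Amer. Math. Soc. 242, no. 1147 (2016).

\bibitem[PS]{PS} C. Parker, G. Stroth, The Local Structure Theorem: The wreath product case, arXiv:1906.07216 (2019).

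\bibitem[Pr]{Pr} A. R. Prince, On $2$-groups admitting $A_5$ or $A_6$ with an element of order $5$ acting fixed point freely, J. Algebra 49 (1977), 374--386.

\end{thebibliography}

\end{document}
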